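\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\centerline{\large\bf The critical point in the Derrida--Retaux recursive model}

\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small

\noindent{\slshape\bfseries Summary.} The critical point of the Derrida--Retaux model is given by a formula of Collet, Eckmann, Glaser and Martin when the initial values are integers and the number of parents is constant. We characterise it for arbitrary non-negative initial values and a random number of parents, and compute its derivative with respect to the initial law by a change of measures. We then show that the classical formula has no analogue. On the lattice $\frac1b\Z$, the critical point is a function of finitely many expectations only in the classical case. For an initial law carried by $\{0,x\}$, the critical curve has a corner at every rational $x$ and a tangent at every irrational $x$.

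\medskip
\noindent{\slshape\bfseries Keywords.} Max-type recursive model, critical manifold, killed random walk.

\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J80, 82B44, 82B27.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The model and the problem}

Let $\nu$ be a random variable with values in $\{1,2,\ldots\}$ and mean $m\in(1,\infty)$. Starting from a random variable $X_0\ge0$, the Derrida--Retaux system is defined by
\begin{equation}\label{rec}
X_{n+1}\overset{\rm law}{=}(S_n-1)^+,\qquad S_n:=X_{n,1}+\cdots+X_{n,\nu},
\end{equation}
where the $X_{n,i}$ are copies of $X_n$, independent of each other and of $\nu$. Derrida and Retaux \cite{DR} considered $\nu=2$; the version with random $\nu$ is due to Hu and Shi \cite{HS}. Since $m\E(X_n)-1\le\E(X_{n+1})\le m\E(X_n)$, the free energy
\begin{equation}\label{F}
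F_\infty:=\lim_{n\to\infty}\downarrow\frac{\E(X_n)}{m^n}=\lim_{n\to\infty}\uparrow\frac{\E(X_n)-\frac1{m-1}}{m^n}
\end{equation}
is well defined. It vanishes if and only if $\E(X_n)\le\frac1{m-1}$ for all $n$.

Let $Y_0>0$ be a random variable with law $\varrho$, and give $X_0$ the law
$$
\mu_p:=(1-p)\delta_0+p\varrho,\qquad p\in[0,1].
$$
The free energy is non-decreasing in $p$, and the critical point is $p_c=p_c(\varrho):=\sup\{p\in[0,1]:F_\infty(p)=0\}$.

\bigskip
\noindent{\bf Theorem A (Collet et al.\ \cite{CEGM}).} {\it If $\nu=m$ a.s.\ and $Y_0$ is integer valued, then}
$$
p_c=\frac1{1+\E[((m-1)Y_0-1)\,m^{Y_0}]}\,.
$$

Hu and Shi \cite{HS} single out two basic questions: the value of $p_c$, and the behaviour of $F_\infty$ near $p_c$. This paper is about the first one, when either hypothesis of Theorem A is dropped. The case of non-integer values was raised in \cite{DR}. It is Problem 6.2 of \cite{HS}, where half-integer values are proposed as a test case. The case of a random $\nu$ is Problem 6.3 of \cite{HS}.

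Write $h(t):=\E(t^\nu)$, and let $r$ be the radius of convergence of $h$. We assume throughout that
\begin{equation}\label{hyp}
r\in(1,\infty]\qquad\hbox{and}\qquad\lim_{t\uparrow r}h(t)=\infty .
\end{equation}
This holds if $\nu$ has all exponential moments, and also if $\nu$ is geometric.

\subsection{Main results}

Set
$$
\alpha:=\frac m{\E[\nu(\nu-1)]},\qquad g_n:=\E(m^{X_n})-1,\qquad M_n:=\E(X_n\,m^{X_n}),
$$
$$
\gamma_n:=\frac{h'(1+g_n)}m,\qquad \Pi_n:=\gamma_0\gamma_1\cdots\gamma_{n-1},\qquad \Pi_0:=1.
$$

\begin{theorem}\label{t:crit}
If $M_n<\infty$ for all $n$, the limit
$$
\Lambda:=\lim_{n\to\infty}\frac{M_n-\alpha}{\Pi_n}
$$
exists in $\R$; otherwise, put $\Lambda:=\infty$. For every law of $X_0$ on $[0,\infty)$,
$$
F_\infty>0\quad\Longleftrightarrow\quad\Lambda>0 .
$$
Moreover, there is a constant $K$, depending only on the law of $\nu$, such that $\Lambda<0$ if and only if $M_n<\alpha-Kg_n$ for some $n$, and $\Lambda>0$ if and only if $M_n=\infty$ or $M_n>\alpha+Kg_n$ for some $n$.
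\end{theorem}

The number $\Lambda$ is the sum of the explicit series \eqref{series}, which can be summed in closed form in the setting of Theorem A. We say that the law of $X_0$ is {\it $n$-balanced} if $M_n<\infty$ and $|M_n-\alpha|\le Kg_n$. For any other law, $n$ steps of the recursion decide the phase.

\begin{theorem}\label{t:loc}
We have $p_c>0$ if and only if $\E(Y_0\,m^{Y_0})<\infty$. If $0<p_c<1$, then $p_c$ is the only $p\in[0,1]$ for which $\Lambda=0$. If in addition $\E(Y_0^3\,m^{Y_0})<\infty$, then
$$
\sup\{|p-p_c|:\ \mu_p\hbox{ is $n$-balanced}\}=O(n^{-3}),\qquad n\to\infty .
$$
\end{theorem}

We next describe the tangent hyperplane to the critical manifold. Take $p=p_c\in(0,1)$. Let $\p(\widehat\nu=k):=k\,\p(\nu=k)/m$, and let $\zeta_n$ be the sum of $\widehat\nu-1$ independent copies of $X_n$, independent of $\widehat\nu$. Let $\xi_0,\xi_1,\ldots$ be independent, with $\p(\xi_n\in\mathrm dy)=\gamma_n^{-1}m^y\,\p(\zeta_n\in\mathrm dy)$. For $x\ge0$, consider under $\p_x$ the killed walk
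\begin{equation}\label{walk}
W_n:=x+\sum_{j=0}^{n-1}(\xi_j-1),\qquad\tau:=\inf\{n\ge1:W_n<0\},
\end{equation}
and put
\begin{equation}\label{V}
V(x):=\lim_{n\to\infty}\E_x(W_n\,;\,\tau>n),\qquad\varphi(x):=\int_0^xm^y\,V(y)\dd y .
\end{equation}
For a signed measure $\sigma$ on $[0,\infty)$, let $\|\sigma\|:=\int(1+x)m^x\,|\sigma|(\mathrm dx)$.

\begin{theorem}\label{t:tan}
Assume $0<p_c(\varrho)<1$. The limit $V(x)$ exists in $(0,\infty)$ for all $x\ge0$. For laws $\varrho'$ on $(0,\infty)$ with $\|\varrho'-\varrho\|\to0$,
$$
\frac{p_c(\varrho')}{p_c(\varrho)}=1-\frac{\int\varphi\dd(\varrho'-\varrho)}{\int\varphi\dd\varrho}+o(\|\varrho'-\varrho\|).
$$
The function $x\mapsto\varphi(x)/((1+x)m^x)$ depends continuously on $\varrho$, in the supremum norm.
\end{theorem}

Thus $p_c$ is continuously differentiable in the weights of the initial law. Its dependence on the positions of the atoms is very different. Write $p_c(x)$ for the critical point when $Y_0=x$ a.s. The set $I:=\{x>0:p_c(x)<1\}$ is an open half-line containing $(\frac1{m-1},\infty)$.

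\begin{theorem}\label{t:corner}
At every $x\in I$, the function $p_c(\cdot)$ has one-sided derivatives
$$
p_c'(x+)=-\frac{p_c(x)\,m^x\,V(x)}{\varphi(x)},\qquad p_c'(x-)=-\frac{p_c(x)\,m^x\,V(x-)}{\varphi(x)},
$$
where $V$ and $\varphi$ are associated with $Y_0=x$. They are equal if $x$ is irrational, and $p_c'(x+)<p_c'(x-)$ if $x$ is rational.
\end{theorem}

In particular, $p_c(\cdot)$ does not agree with an analytic expression on any subinterval of $I$.

\begin{example}\label{ex}
If $\nu=m$ a.s.\ and $x\in I$ is an integer, then $V(y)=\lfloor y\rfloor+1$, and
$$
\frac{p_c'(x+)}{x+1}=\frac{p_c'(x-)}{x}=-(m-1)(\log m)\,m^x\,p_c(x)^2 .
$$
For $\nu=2$, the critical curve reaches the point $p_c(2)=\frac15$ with slope $-\frac{8\log2}{25}$, and leaves it with slope $-\frac{12\log 2}{25}$.
\end{example}

One could still hope for a formula on a fixed lattice, involving a few more expectations than Theorem A. Our last result excludes every formula of this kind. No regularity is required of the functions in the statement.

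\begin{theorem}\label{t:rigid}
Let $b\ge1$ be an integer. The following are equivalent.

{\rm (i)} There exist $d\ge1$, real functions $f_1,\ldots,f_d$ and $\Phi:\R^d\to\R$ such that
$$
p_c=\Phi\big(\E f_1(Y_0),\ldots,\E f_d(Y_0)\big)
$$
for every $Y_0$ taking finitely many values in $\{\frac1b,\frac2b,\ldots\}$.

{\rm (ii)} $b=1$ and $\nu$ is a.s.\ constant.
\end{theorem}

\subsection{About earlier work}

{\bf (a)} Recursion \eqref{rec} first appeared in a spin glass problem \cite{CEGM}. In \cite{DR}, it serves as a simplified form of the hierarchical pinning model of \cite{DHV}. Under the hypotheses of Theorem A and suitable moment conditions, Chen et al.\ \cite{CDDHLS} proved that $F_\infty(p)=\exp(-(p-p_c)^{-1/2+o(1)})$ as $p\downarrow p_c$. In the same setting, A\"{\i}d\'ekon et al.\ \cite{ACHS}, improving on \cite{CHS}, showed that $\p(X_n>0)$ is of order $n^{-2}$ at criticality. These works rest on the exact identity behind Theorem A. The lack of a substitute for it is pointed out in \cite{DS,AHM,ACHS}.

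{\bf (b)} The closest results outside that setting are the following. For lattice initial laws, Kotova and Lotnikov \cite{KL} gave a sufficient condition for $F_\infty>0$ and, for bounded $\nu$, one for $F_\infty=0$; in general there is a gap between the two. For geometric $\nu$ and linear fractional initial laws, the recursion reduces to a map of the plane \cite{LZ,AHM}, whose critical curve Alsmeyer, Hu and Mallein \cite{AHM} characterised by a functional equation. A continuous-time model with a solvable two-parameter family is studied in \cite{HMP}.

{\bf (c)} Several of our tools come from earlier papers. The end of the proof of Theorem \ref{t:crit} follows the scheme of \cite{CEGM}, as presented in \cite{CDHLS} and reused in \cite{KL}. The truncated third moment of Section \ref{s:decay} is a variant of a function used in \cite{CEGM,CDHLS}, where it obeys an exact recursion. The event $\{\tau>n\}$ corresponds to the open paths of \cite{CDDHLS,CHS}, and Lemma \ref{l:identity} is a finite-difference form of the pivotal formula of \cite{ACHS}. The quantity $\E_x(W_n;\tau>n)$ is a familiar one for walks with non-identically distributed increments \cite{DSW}. Corners at rational parameters, caused by ties in a maximisation problem, are known for last passage percolation on random directed graphs; see \cite[Section 9]{FKMR}.

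\medskip

Section \ref{s:outline} outlines the arguments. Theorem \ref{t:crit} is proved in Section \ref{s:crit}. Section \ref{s:decay} contains the main estimate on critical systems, from which Theorems \ref{t:loc} and \ref{t:tan} are deduced in Section \ref{s:spine}. Theorems \ref{t:corner} and \ref{t:rigid} are proved in Sections \ref{s:corner} and \ref{s:rigid}. Section \ref{s:final} lists some open problems.

\section{An outline of the proofs}\label{s:outline}

Theorem A holds because $((m-1)M_n-1-g_n)/\Pi_n$ does not depend on $n$. We replace this conserved quantity by two monotone sequences $(M_n-\alpha\pm Kg_n)/\Pi_n$, whose difference tends to $0$. Their common limit is $\Lambda$.

The main technical point is that $g_n=O(1/n)$ at criticality, locally uniformly in the initial law. This takes two steps. A perturbative argument shows that once $g_n$ is small, it decays like $1/n$. Then an analytic continuation argument shows that $g_n$ does become small.

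With this estimate, we compare two critical laws $\mu$ and $\mu'$ along a spine whose brothers are drawn from a mixture of the two systems. The outcome is an exact identity $\int\varphi\dd(\mu'-\mu)=0$, where $\varphi$ is as in \eqref{V} for the mixed walk. Letting $\mu'\to\mu$ gives the tangent. The function $V$ jumps at $x$ when the walk started from $x$ can hit $0$ exactly before being killed. For $Y_0=x$, this happens if and only if $x$ is rational.

Theorem \ref{t:rigid} does not need the decay estimate. A small mass placed very far away shifts $\Lambda$ by a constant. Hence a formula for $p_c$ would force the gradients of $\Lambda$ near $\delta_0$ to lie in a space of finite dimension. This imposes $b=1$, and a differential equation on $h$ whose only admissible solution is $h(t)=t^m$.

\section{Proof of Theorem \ref{t:crit}}\label{s:crit}

We write $T$ for the map sending the law of $X_n$ to that of $X_{n+1}$. The letters $c$ and $C$ denote positive constants that may change from line to line; up to Lemma \ref{l:small} included, they depend only on the law of $\nu$. Put $\lambda:=\log m$ and
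$$
H(a):=\frac{h(1+a)-1}m=a+\frac{a^2}{2\alpha}+\cdots,\qquad|a|<r-1 .
$$
This series has non-negative coefficients, and $\gamma_n=H'(g_n)\ge1+g_n/\alpha$. By convexity of $H'$,
\begin{equation}\label{trap}
H(a)\le\tfrac12\,a\,(1+H'(a)),\qquad0\le a<r-1 .
\end{equation}

For $\theta>0$, let $a_n(\theta):=\E(\ee^{\theta X_n})-1$ and $a_n'(\theta):=\E(X_n\ee^{\theta X_n})$, so that $g_n=a_n(\lambda)$ and $M_n=a_n'(\lambda)$. Let $\rho=\rho(\theta):=m\ee^{-\theta}$. By \eqref{rec},
\begin{align}
a_{n+1}&=\rho\,H(a_n)-Q_n,\qquad Q_n(\theta):=\ee^{-\theta}\,\E\big(\ee^{\theta(S_n\wedge1)}-1\big)\ge0,\label{a}\\
a_{n+1}'&=\rho\,[H'(a_n)\,a_n'-H(a_n)]-Q_n' .\label{a'}
\end{align}
The functions $Q_n$ are entire, and bounded on compact sets uniformly in $n$ and in the initial law. By \eqref{hyp}, $M_{n+1}<\infty$ if and only if $M_n<\infty$ and $g_n<r-1$.

\begin{lemma}\label{l:mono}
There is $K>0$ with $\alpha/K<r-1$ such that, whenever $\theta\in[\lambda/2,\lambda]$ and $a_{n+1}'(\theta)<\infty$,
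\begin{equation}\label{low}
a_{n+1}'-\alpha-Ka_{n+1}\ge\rho H'(a_n)\,(a_n'-\alpha-Ka_n),
\end{equation}
and, whenever $M_{n+1}<\infty$,
\begin{equation}\label{up}
M_{n+1}-\alpha+Kg_{n+1}\le\gamma_n\,(M_n-\alpha+Kg_n).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{a} and \eqref{a'},
\begin{align*}
\rho H'(a_n)\,a_n-a_{n+1}&=\rho\int_0^{a_n}tH''(t)\dd t+Q_n,\\
a_{n+1}'-\alpha-\rho H'(a_n)(a_n'-\alpha)&=\alpha(\rho-1)+\rho\int_0^{a_n}(\alpha H''-H')(t)\dd t-Q_n' .
\end{align*}
Since $\rho\ge1$, with equality at $\theta=\lambda$, it suffices to have $|\alpha-H'(t)/H''(t)|\le Kt$ on $[0,r-1)$ and $|Q_n'|\le KQ_n$ on $[\lambda/2,\lambda]$. The first bound holds for large $K$ because $H'/H''$ is smooth, equals $\alpha$ at $0$, and is at most $C(1+t)$. [Indeed, $h'(s)\le1+sh''(s)$ and $h''(s)\ge h''(1)>0$ for $s\ge1$.] The second holds because $|Q_n'|\le C\,\E(S_n\wedge1)$ and $Q_n\ge c\,\E(S_n\wedge1)$.
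\end{proof}

Since $K\ee^{\theta x}\le\frac12x\ee^{\theta x}+Km^{2K}$ for $x\ge0$ and $0<\theta\le\lambda$, there is a constant $C_1$ such that, if $a_n'(\theta)$ is finite,
\begin{equation}\label{C1}
a_n'(\theta)\le\alpha+Ka_n(\theta)\quad\Longrightarrow\quad a_n'(\theta)\le C_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Let $\Lambda_n^\pm:=(M_n-\alpha\pm Kg_n)/\Pi_n$. As long as $M_n$ is finite, $\Lambda_n^-$ is non-decreasing and $\Lambda_n^+$ is non-increasing. Suppose that all $M_n$ are finite. By \eqref{a} and \eqref{trap},
$$
\frac{g_{n+1}}{\Pi_{n+1}}\le\frac{1+\gamma_n^{-1}}2\,\frac{g_n}{\Pi_n}\,.
$$
If $\Pi_n\to\infty$, then $\sum(1-\gamma_n^{-1})=\infty$, so $g_n/\Pi_n\to0$. If $\Pi_n$ is bounded, then $g_n\to0$. In both cases, $\Lambda_n^-\uparrow\Lambda$ and $\Lambda_n^+\downarrow\Lambda$ for some $\Lambda\in\R$. Explicitly,
\begin{equation}\label{series}
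\Lambda=M_0-\alpha+\sum_{n=0}^\infty\frac{\alpha(\gamma_n-1)-H(g_n)-\frac1m\E[1-(1-S_n)^+m^{S_n}]}{\Pi_{n+1}}\,.
\end{equation}
Now take any initial law. If $M_n<\alpha-Kg_n$ for some $n$, then $g_n<\alpha/K<r-1$. So $M_{n+1}$ is finite, and by \eqref{up} the inequality propagates to all later times. This proves the last sentence of the theorem.

If $\Lambda\le0$, then $\Lambda_n^-\le0$ for all $n$. By \eqref{C1}, $\E(X_n)\le M_n\le C_1$, and thus $F_\infty=0$.

Conversely, assume $F_\infty=0$. As $(\sum x_i-1)^+\ge\sum(x_i-1)^+$ for non-negative $x_i$, we have
$$
m^k\,\p(X_n\ge k+1)\le m^k\,\E[(X_n-k)^+]\le\E(X_{n+k})\le\frac1{m-1}\,.
$$
So $\sup_na_n'(\theta)<\infty$ for each $\theta\in[\lambda/2,\lambda)$. For such $\theta$, the factor $\rho H'(a_n)$ in \eqref{low} is at least $\rho>1$, which forces $a_n'\le\alpha+Ka_n$ for all $n$. Letting $\theta\uparrow\lambda$ and using \eqref{C1}, we get $M_n\le C_1$ and $\Lambda_n^-\le0$ for all $n$. Hence $\Lambda\le0$.
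\end{proof}

\begin{remark}\label{r:int}
If $X_0$ is integer valued, then $Q_n(\theta)=(1-\ee^{-\theta})\,\p(S_n>0)$, so $Q_n'(\lambda)=Q_n(\lambda)/(m-1)$. Therefore
\begin{equation}\label{int}
M_{n+1}-\frac{g_{n+1}}{m-1}=\gamma_nM_n-\frac{m\,H(g_n)}{m-1}\,.
\end{equation}
If moreover $\nu=m$ a.s., this says that $((m-1)M_n-1-g_n)/\Pi_n$ is constant. Its value is $(m-1)\Lambda$, and we recover Theorem A.
\end{remark}

We record some consequences. An $N$-balanced law is $n$-balanced for all $n\le N$. We have $\Lambda=0$ if and only if the law is $N$-balanced for all $N$, and we then call it $\infty$-balanced. By \eqref{C1}, and because $g_n\le\lambda M_n$ and $h(1+g_n)\le m(1+g_{n+1})$, there is a constant $\bar g<r-1$ such that every $N$-balanced law satisfies
\begin{equation}\label{bounds}
M_n\le C_1\ \hbox{ and }\ 0<g_n\le\lambda C_1\quad(n\le N),\qquad g_n\le\bar g\quad(n<N).
\end{equation}

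Let $\mathscr P$ be the set of laws with $M_0<\infty$. Convergence in $\mathscr P$ means weak convergence together with convergence of $M_0$; it implies convergence of $g_0$. By \eqref{a'}, $T$ is continuous at every $\mu\in\mathscr P$ with $g_0<r-1$. So $\{\Lambda<0\}$ is open in $\mathscr P$. The set $\{F_\infty>0\}$ is open too, by \eqref{F} and Fatou's lemma.

Let $x_0:=\inf\{\frac1{k-1}:k\ge2,\ \p(\nu=k)>0\}$. If $X_0\le x_0$ a.s., then $X_n\le x_0$ a.s.\ for all $n$, and $F_\infty=0$. We call a law {\it critical} if $\Lambda=0$ and it is not carried by $[0,x_0]$.

If $\E(Y_0\,m^{Y_0})=\infty$, then $\Lambda=\infty$ for all $p>0$. Otherwise $M_0+Kg_0<\alpha$ for small $p$. This proves the first assertion of Theorem \ref{t:loc}. By the two openness properties,
\begin{equation}\label{pc}
0<p_c<1\quad\Longrightarrow\quad\mu_{p_c}\hbox{ is critical.}
\end{equation}

\section{The decay of critical systems}\label{s:decay}

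The aim of this section is the following estimate.

\begin{proposition}\label{p:decay}
Let $\mu$ be critical. There exist a neighbourhood $\mathscr U$ of $\mu$ in $\mathscr P$ and $B<\infty$ such that, for all finite $N$ and every $N$-balanced law in $\mathscr U$,
$$
g_n\le\frac B{n+1},\qquad n\le N .
$$
If this law also satisfies $\E(X_0^3\,m^{X_0})\le B'$, then $\Pi_N\ge c'N^2$, where $c'>0$ depends only on $\mu$, $B'$ and the law of $\nu$.
\end{proposition}

\subsection{First step: Small systems decay}

Let $\chi(t):=1-(1+t)\ee^{-t}$. This function is increasing on $[0,\infty)$, is comparable to $t^2\wedge1$, and satisfies $(1-\ee^{-t})^2\le2\chi(t)$. For $0<\kappa\le\lambda/2$, define
$$
\Theta_n:=\E\big[X_n\,m^{X_n}\chi(\kappa X_n)\big]=M_n-a_n'(\lambda-\kappa)-\kappa\,a_n''(\lambda-\kappa)\in[0,M_n].
$$

\begin{lemma}\label{l:theta}
There exist $\eta_0,\kappa_0\in(0,1)$ such that if $|M_n-\alpha|\le Kg_n$, $g_n\le\eta_0$ and $\kappa\le\kappa_0$, then
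\begin{equation}\label{theta}
\Theta_n\ge c\,\min\Big\{\frac\kappa{g_n},1\Big\}^2,\qquad|\Theta_{n+1}-\gamma_n\Theta_n|\le C(g_n^2+\kappa)\,\Theta_n .
\end{equation}
\end{lemma}

\begin{proof}
Write $g:=g_n$ and $M:=M_n$. Since $xm^x\le(x+\frac1\lambda)(m^x-1)$, the event $\{X_n\le\frac\alpha{8g}\}$ contributes at most $\frac\alpha8+\frac g\lambda$ to $M$. For small $\eta_0$, its complement therefore contributes at least $\frac\alpha2$. Hence $\Theta_n\ge\frac\alpha2\chi(\frac{\alpha\kappa}{8g})$, which gives the first inequality.

Let $\theta:=\lambda-\kappa$, so that $\rho=\ee^\kappa$. Put $a:=a_n(\theta)$ and $v:=M-a_n'(\theta)\in[0,M]$. We use \eqref{a'} at $\lambda$ and at $\theta$, and its derivative at $\theta$. Since $Q_n'(\lambda)-Q_n'(\theta)-\kappa Q_n''(\theta)=O(\kappa^2)$, this gives
\begin{align*}
\Theta_{n+1}-\rho H'(a)\Theta_n={}&[H'(g)-\rho H'(a)]\,M-H(g)+\rho(1-\kappa)H(a)\\
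&-\kappa\rho\,[H''(a)(M-v)^2-2H'(a)(M-v)]+O(\kappa^2).
\end{align*}
By convexity of $a_n$, we have $g-a=\kappa M-J$ with $0\le J\le\kappa v$. We expand around $g$, and write $H'$, $H''$ for $H'(g)$, $H''(g)$. Up to $O(\kappa^2)$, the right-hand side equals
\begin{multline*}
(H''M-H')(\kappa M-J)-\kappa H'M-\kappa H''(M-v)^2+2\kappa H'(M-v)\\
=(H''M-H')(2\kappa v-J)-\kappa H''v^2 .
\end{multline*}
Now $H''M-H'=O(g)$ by assumption, and $\rho H'(a)=\gamma_n+O(\kappa)$. So
$$
|\Theta_{n+1}-\gamma_n\Theta_n|\le C(\kappa\Theta_n+\kappa^2+g^2v^2+\kappa v^2).
$$
Since $v=\E[X_nm^{X_n}(1-\ee^{-\kappa X_n})]$, the Cauchy--Schwarz inequality gives $v^2\le2M\Theta_n$. The first inequality in \eqref{theta} gives $\kappa^2\le C(g^2+\kappa^2)\Theta_n$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:small}
There exist $\eta>0$ and $A<\infty$ such that every $N$-balanced law with $g_0\le\eta$ satisfies $g_n\le A/(n+g_0^{-1})$ for all $n\le N$.
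\end{lemma}

\begin{proof}
We reduce $\eta_0$ and $\kappa_0$ so that, for $g_j\le\eta_0$ and $\kappa\le\kappa_0$,
\begin{equation}\label{step}
g_{j+1}\le H(g_j)\le g_j\Big(1+\frac{g_j}\alpha\Big),\qquad\gamma_j-C(g_j^2+\kappa)\ge\exp\Big(\frac{g_j}{2\alpha}-2C\kappa\Big),
\end{equation}
with $C$ as in \eqref{theta}. Let $A\ge2$ and $\eta\le\eta_0/A$; the constants below depend on neither. Put $k_0:=1/g_0$. Suppose that the conclusion fails, and let $\ell\le N$ be the first time it does. Then $g_j\le\eta_0$ for $j<\ell$, so $1/g_{j+1}\ge1/g_j-1/\alpha$ by \eqref{step}. Thus $\frac12(\ell+k_0)>1/g_\ell\ge k_0-\ell/\alpha$. It follows that $\ell\ge ck_0\ge c/\eta$, and that
\begin{equation}\label{fail}
g_\ell\ge cA/\ell .
\end{equation}
We take $\eta$ so small that $\ell\ge8/\kappa_0$. For $n\le3\ell/4$, apply Lemma \ref{l:theta} with $\kappa=1/(\ell-n)$ at times $n,\ldots,\ell-1$. Since $\Theta_\ell\le C_1$, we obtain from \eqref{step} that
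\begin{equation}\label{prod}
\frac{g_\ell}{g_n}\le\exp\Big(\frac1\alpha\sum_{j=n}^{\ell-1}g_j\Big)\le C\max\{1,\ell g_n\}^4 .
\end{equation}
For $n=\lceil\ell/2\rceil$ we have $\ell g_n\le2A$, so $\sum_{\ell/2\le j<\ell}g_j\le C\log A$. Hence some $n\in[\ell/2,3\ell/4]$ satisfies $\ell g_n\le C\log A$. With this $n$, \eqref{prod} yields $\ell g_\ell\le C(\log A)^5$. This contradicts \eqref{fail} if $A$ is large enough.
\end{proof}

\subsection{Second step: Critical systems become small}

\begin{lemma}\label{l:inf}
Every critical law satisfies $\inf_ng_n=0$.
\end{lemma}

\begin{proof}
Suppose that $g_n\ge2\beta>0$ for all $n$. By \eqref{trap}, there is $c\in(0,1)$ such that
\begin{equation}\label{exp}
H(a)\le(1-c)\,aH'(a),\qquad\beta\le a<r-1 .
\end{equation}
Let $\theta_*:=\sup\{\theta:\sup_na_n(\theta)<\infty\}\ge\lambda$. We will show that $\theta_*$ is finite, and then that $a_n(\theta)$ is bounded in $n$ for some $\theta>\theta_*$.

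Let $0<\theta<\theta_*$, $G_n:=1+a_n(\theta)$, and let $k\ge2$ satisfy $\p(\nu=k)>0$. We have $G_{n+1}\ge\ee^{-\theta}h(G_n)\ge\ee^{-\theta}\,\p(\nu=k)\,G_n^k$. Since $(G_n)$ is bounded, this forces
$$
G_n^{k-1}\le\ee^\theta/\p(\nu=k),\qquad n\ge0 .
$$
If $\theta_*=\infty$, we get $X_0\le\frac1{k-1}$ a.s.\ for all such $k$, which is excluded for a critical law. So $\theta_*<\infty$, and the bound extends to $\theta_*$ by monotone convergence. As $h(G_n)\le\ee^{\theta}G_{n+1}$, assumption \eqref{hyp} shows that the numbers $A_n:=a_n(\theta_*)$ stay in a compact interval $\mathcal J\subset[2\beta,r-1)$.

The function $H$ has a holomorphic inverse on a complex neighbourhood of $H(\mathcal J)$. We run \eqref{a} backwards by means of
$$
\Psi_n(\theta,z):=H^{-1}\Big(\frac{z+Q_n(\theta)}{\rho(\theta)}\Big).
$$
These maps are holomorphic and uniformly bounded on neighbourhoods of $(\theta_*,A_{n+1})$ of a fixed size. We have $\Psi_n(\theta_*,A_{n+1})=A_n$. Since $A_{n+1}\le\rho(\theta_*)H(A_n)$, \eqref{exp} gives
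$$
0<\partial_z\Psi_n(\theta_*,A_{n+1})=\frac1{\rho(\theta_*)H'(A_n)}\le(1-c)\,\frac{A_n}{A_{n+1}}\,.
$$
Let $\mathcal D_n:=\{z\in\mathbb C:|z-A_n|\le\varepsilon A_n\}$. Choose $\varepsilon\in(0,\frac12)$ small, and then $\delta>0$ small. For all $n$ and all complex $\theta$ with $|\theta-\theta_*|<\delta$, the map $\Psi_n(\theta,\cdot)$ then sends $\mathcal D_{n+1}$ into $\mathcal D_n$, with Lipschitz constant at most $(1-\frac c2)A_n/A_{n+1}$. Consequently,
$$
z_n(\theta):=\lim_{N\to\infty}\Psi_n(\theta,\cdot)\circ\cdots\circ\Psi_{N-1}(\theta,\cdot)(A_N)\in\mathcal D_n
$$
exists and is holomorphic on the disc $|\theta-\theta_*|<\delta$. It is real for real $\theta$, and solves \eqref{a}.

We claim that $z_n(\theta)=a_n(\theta)$ for real $\theta<\theta_*$ close to $\theta_*$. Both sequences are bounded solutions of \eqref{a}. Both are at least $\beta$, because $a_n(\theta)\ge g_n-C_1(\lambda-\theta)^+$. Suppose they differ at time $n$. As $H$ is increasing, they remain ordered, say $s_j<t_j$ for $j\ge n$. By convexity and \eqref{exp},
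$$
t_{j+1}-s_{j+1}\ge\rho H'(s_j)(t_j-s_j)\ge\frac1{1-c}\,\frac{s_{j+1}}{s_j}\,(t_j-s_j).
$$
So $(t_j-s_j)/s_j\to\infty$, which is impossible. This proves the claim.

By Landau's theorem \cite[Chapter II, \S5]{W}, the Laplace transform of a positive measure is singular at its abscissa of convergence. So $a_n(\theta)$ is finite and equal to $z_n(\theta)$ on the whole interval $(\theta_*-\delta,\theta_*+\delta)$. It is therefore bounded in $n$, contrary to the definition of $\theta_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
By Lemma \ref{l:inf}, $g_{n_0}<\eta$ for some $n_0$. This remains true on a neighbourhood $\mathscr U$ of $\mu$. The first assertion follows from \eqref{bounds} before time $n_0$, and from Lemma \ref{l:small} afterwards.

For the second, let $\Sigma_n:=\E(X_n^3\,m^{X_n})=\lim_{\kappa\downarrow0}2\Theta_n/\kappa^2$, and fix $n_1$ with $B/(n_1+1)\le\eta_0$. We may assume $N>n_1$. Differentiating \eqref{a} three times and using \eqref{bounds}, we bound $\Sigma_{n_1}$ in terms of $B'$ and $n_1$. For $n_1\le n<N$, \eqref{theta} gives $\Sigma_n\ge c/g_n^2$ and $\Sigma_{n+1}\le(\gamma_n+Cg_n^2)\Sigma_n$. As $\sum_{n<N}g_n^2\le2B^2$, we get $\Sigma_n\le C\Pi_n$, and so $g_n\ge c\,\Pi_n^{-1/2}$. Thus $\Pi_{n+1}\ge\Pi_n+c\,\Pi_n^{1/2}$, which yields $\Pi_N\ge c'N^2$.
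\end{proof}

\section{Proofs of Theorems \ref{t:loc} and \ref{t:tan}}\label{s:spine}

\subsection{A killed random walk}

Consider the walk \eqref{walk} for arbitrary independent integrable variables $\xi_n\ge0$. Put $u_n(x):=\p_x(\tau>n)$ and $v_n(x):=\E_x(W_n;\tau>n)$. Conditioning on the first $n$ steps, we get by induction
\begin{equation}\label{vn}
v_n(x)=x+\E_x(|W_\tau|\,;\,\tau\le n)+\sum_{j<n}(\E\xi_j-1)\,u_j(x),\qquad\hbox{with }|W_\tau|\le1 .
\end{equation}

\begin{lemma}\label{l:walk}
Let $N\le\infty$ and $B_1<\infty$. Assume that
\begin{equation}\label{W}
\E(\xi_n\wedge1)+|\E\xi_n-1|\le\frac{B_1}{n+1},\qquad n<N .
\end{equation}
There exist $C,\delta>0$, depending only on $B_1$, such that for $x\ge0$ and finite $n\le n'\le N$,
\begin{equation}\label{est}
u_n(x)+|v_{n'}(x)-v_n(x)|\le C\Big(\frac{1+x}{1+n}\Big)^\delta,\qquad|v_n(x)-x|\le C\log(2+x).
\end{equation}
\end{lemma}

\begin{proof}
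By \eqref{vn}, $v_n(x)\le x+1+B_1(1+\log n)$ for $n\ge1$. There exist $n_0$ and $c\in(0,1)$, depending only on $B_1$, such that for $n_0\le n\le N/3$, the event $\{\xi_j\le\frac12\hbox{ for all }n\le j<3n\}$ has probability at least $c$. On this event, a walk with $W_n<n$ is killed by time $3n$. So, if also $n\ge1+x$,
$$
u_{3n}(x)\le(1-c)\,u_n(x)+\frac{v_n(x)}n\le(1-c)\,u_n(x)+C\Big(\frac{1+x}n\Big)^{1/2}.
$$
We iterate from $n=\max\{n_0,\lceil1+x\rceil\}$. Since $u_n$ is non-increasing in $n$ and at most $1$, this gives the bound on $u_n(x)$. Inserting it in \eqref{vn} gives the other two bounds.
\end{proof}

When $N=\infty$, the limit $V=v_\infty:=\lim v_n$ thus exists, locally uniformly, and \eqref{est} extends to it. Like each $v_n$, it is non-negative, non-decreasing and right-continuous. For $x>0$,
\begin{equation}\label{left}
V(x-)=\lim_{n\to\infty}v_n(x-),\qquad v_n(x-)=\E_x(W_n\,;\,W_1>0,\ldots,W_n>0).
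\end{equation}
The shifted sequence $(\xi_{n+j})_{j\ge0}$ satisfies \eqref{W} with the same $B_1$. Denoting its function by $V_n$, we have $V(x)=\E_x[V_n(W_n);\tau>n]$ by dominated convergence.

\subsection{Comparing two systems along a spine}

Let $\mu,\mu'$ be two initial laws with $M_N$ and $M_N'$ finite; here primes refer to $\mu'$. For $n<N$, define $\zeta_n$ as follows. Choose $t$ uniformly in $[0,1]$, and add up $\widehat\nu-1$ independent variables with law $\mu_n^t:=(1-t)T^n\mu+t\,T^n\mu'$. With $g^t:=(1-t)g_n+tg_n'$ and $M^t:=(1-t)M_n+tM_n'$,
\begin{equation}\label{zeta}
\E(m^{\zeta_n})=\int_0^1H'(g^t)\dd t,\qquad\E(\zeta_n\,m^{\zeta_n})=\int_0^1H''(g^t)\,M^t\dd t .
\end{equation}
Let $\xi_n$ have law $m^y\,\p(\zeta_n\in\mathrm dy)/\E(m^{\zeta_n})$. We call \eqref{walk} the {\it walk of the pair} $(\mu,\mu')$, and put $\overline\Pi_N:=\prod_{n<N}\E(m^{\zeta_n})\ge1$. For $\mu'=\mu$, this is the walk of the introduction, and $\overline\Pi_N=\Pi_N$.

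\begin{lemma}\label{l:identity}
If $f$ is of class $C^1$ and $|f'(y)|\le C(1+y)m^y$, then
$$
\int f\dd(T^N\mu'-T^N\mu)=\overline\Pi_N\int\Big(\int_0^xm^y\,\E_y\big[m^{-W_N}f'(W_N);\tau>N\big]\dd y\Big)(\mu'-\mu)(\mathrm dx).
$$
\end{lemma}

\begin{proof}
Let $|\psi(y)|\le C(1+y)m^y$. Given $\nu=k$, the expectation of $\psi((X^{(1)}+\cdots+X^{(k)}-1)^+)$, for independent $X^{(i)}$ with law $\mu_n^t$, is a polynomial in $t$. We integrate its derivative over $[0,1]$ and sum over $k$, which is allowed because the quantities in \eqref{zeta} are finite. This gives
$$
\int\psi\dd(T^{n+1}\mu'-T^{n+1}\mu)=\int m\,\E\big[\psi((x+\zeta_n-1)^+)\big]\,(T^n\mu'-T^n\mu)(\mathrm dx).
$$
By iteration, the left-hand side in the lemma equals $\int m^N\,\E[f(R_N^x)]\,(\mu'-\mu)(\mathrm dx)$. Here $R_0^x:=x$ and $R_{n+1}^x:=(R_n^x+\zeta_n-1)^+$, with independent $\zeta_n$.

Let $Z_n^y:=y+\sum_{j<n}(\zeta_j-1)$. The map $y\mapsto R_N^y$ is Lipschitz. Its right derivative is the indicator of $\{Z_n^y\ge0\hbox{ for all }n\le N\}$, and $R_N^y=Z_N^y$ on this event. Hence
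$$
m^N\,\E[f(R_N^x)-f(R_N^0)]=\int_0^xm^N\,\E\big[f'(Z_N^y)\,;\,Z_n^y\ge0\hbox{ for all }n\le N\big]\dd y .
$$
It remains to write $m^N=m^y\,m^{-Z_N^y}\,m^{\zeta_0+\cdots+\zeta_{N-1}}$, and to note that $\mu'-\mu$ has mass $0$.
\end{proof}

Suppose that $\mu$ and $\mu'$ are $N$-balanced. Then $|M^t-\alpha|\le Kg^t$ and $g^t\le\bar g$ for $n<N$. Using \eqref{zeta} and $(y\wedge1)m^y\le C(m^y-1)$, we get
\begin{equation}\label{check}
\E(\xi_n\wedge1)+|\E\xi_n-1|\le C(g_n+g_n'),\qquad n<N .
\end{equation}
Lemma \ref{l:identity} with $f(y)=ym^y$ gives
\begin{equation}\label{finite}
\Big|\int\Big(\int_0^xm^y\,(u_N+\lambda v_N)(y)\dd y\Big)(\mu'-\mu)(\mathrm dx)\Big|=\frac{|M_N'-M_N|}{\overline\Pi_N}\le\frac{K(g_N+g_N')}{\overline\Pi_N}\,.
\end{equation}

\begin{proposition}\label{p:secant}
Let $\mu$ and $\mu'$ be critical. For the walk of $(\mu,\mu')$, the functions $V_n$ are well defined and positive on $[0,\infty)$. The function $\varphi_{\mu,\mu'}(x):=\int_0^xm^yV(y)\dd y$ satisfies
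\begin{equation}\label{secant}
\int\varphi_{\mu,\mu'}\dd\mu=\int\varphi_{\mu,\mu'}\dd\mu' .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{check} and Proposition \ref{p:decay}, \eqref{W} holds with $N=\infty$. We let $N\to\infty$ in \eqref{finite}, with the domination provided by \eqref{est}, and obtain \eqref{secant}.

By \eqref{est}, there is $x_1$ such that $V_n\ge1$ on $[x_1,\infty)$ for all $n$. Since $\mu$ is critical, there exist $y$ and $k$ with $\mu([y,\infty))>0$, $\p(\nu=k)>0$ and $(k-1)y>1$. By induction, every $T^n\mu$ charges $[y,\infty)$. So $\p(\xi_n\ge(k-1)y)>0$ for all $n$. From any point of $[0,\infty)$ and at any time, the walk can therefore climb above $x_1$ before being killed. Thus $V_n>0$.
\end{proof}

\begin{lemma}\label{l:cont}
Let $\mu$ be critical, and let $V$, $\varphi$ be the functions of $(\mu,\mu)$. Let $\mu_k$ and $\mu_k'$ be $N_k$-balanced laws converging to $\mu$ in $\mathscr P$, where $N_k\le\infty$ and $N_k\to\infty$. For large $k$, the walks of $(\mu_k,\mu_k')$ satisfy \eqref{W}, with $N=N_k$ and a common $B_1$. Their functions $v_{N_k}$ converge to $V$ outside a countable set. If $\mu_k$ and $\mu'_k$ are critical, then
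$$
\sup_{x\ge0}\frac{|\varphi_{\mu_k,\mu_k'}(x)-\varphi(x)|}{(1+x)m^x}\to0 .
$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{check} and Proposition \ref{p:decay}. For fixed $j$, the increment $\xi_j$ converges in law to that of $(\mu,\mu)$, and so does its mean, by \eqref{zeta}. Hence $v_n(y)$ converges for fixed $n$, unless the limiting walk from $y$ hits $0$ with positive probability. There are only countably many such $y$. The first bound in \eqref{est} lets us pass from fixed $n$ to $N_k$. The last assertion follows by dominated convergence for bounded $x$, and from the second bound in \eqref{est} for large $x$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:loc}]
The first assertion was proved in Section \ref{s:crit}. Let $0<p_c<1$. By \eqref{pc}, $\mu:=\mu_{p_c}$ is critical. If $\Lambda=0$ for $\mu_p$, then $p>0$, and $\mu_p$ is critical as well. Identity \eqref{secant} reads $(p-p_c)\int\varphi_{\mu,\mu_p}\dd\varrho=0$, so $p=p_c$. In particular, $\Lambda<0$ for $p<p_c$.

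Let $\mu_{p_N}$ be $N$-balanced for each $N$. We first check that $p_N\to p_c$. Fix a small $\varepsilon>0$. For large $N$, we have $M_N+Kg_N<\alpha$ at $p_c-\varepsilon$, and $M_N\ge\E(X_N)>C_1$ at $p_c+\varepsilon$. Since $M_N$ and $g_N$ are non-decreasing in $p$, it follows that $|p_N-p_c|<\varepsilon$.

Apply \eqref{finite} to the pair $(\mu,\mu_{p_N})$. By Lemma \ref{l:cont}, Fatou's lemma and the positivity of $V$, the left-hand side is at least $c\,|p_N-p_c|$ for large $N$. By Proposition \ref{p:decay}, $g_n+g_n'\le C/(n+1)$ for $n\le N$. Since $\log\E(m^{\zeta_n})=\frac12\log(\gamma_n\gamma_n')+O((g_n+g_n')^2)$, the third moment assumption gives $\overline\Pi_N\ge c\,(\Pi_N\Pi_N')^{1/2}\ge cN^2$. Hence $|p_N-p_c|=O(N^{-3})$. As the sequence $(p_N)$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tan}]
The assertion on $V$ is contained in Proposition \ref{p:secant}. We have $\Lambda<0$ for $p<p_c(\varrho)$ and $F_\infty>0$ for $p>p_c(\varrho)$, and both conditions are open. Therefore
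\begin{equation}\label{pccont}
\varrho'\to\varrho\hbox{ in }\mathscr P\quad\Longrightarrow\quad p_c(\varrho')\to p_c(\varrho).
\end{equation}
Let $p:=p_c(\varrho)$ and $p':=p_c(\varrho')$, and let $\mu$, $\mu'$ be the corresponding critical laws. By \eqref{secant},
\begin{equation}\label{diff}
(p'-p)\int\varphi_{\mu,\mu'}\dd\varrho'=-p\int\varphi_{\mu,\mu'}\dd(\varrho'-\varrho).
\end{equation}
Lemma \ref{l:cont}, applied to the pairs $(\mu,\mu')$, gives the expansion. Applied to the pairs $(\mu',\mu')$, it gives the continuity of $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{t:corner}}\label{s:corner}

The description of $I$ follows from monotonicity in $x$, the openness of $\{F_\infty>0\}$, and \eqref{F} with $n=0$. Fix $x\in I$ and let $x'\to x$. We use the notation of \eqref{diff} with $\varrho=\delta_x$ and $\varrho'=\delta_{x'}$. We write $\widetilde V$, $\widetilde v_N$ for the functions of $(\mu,\mu')$, and $V$, $v_N$ for those of $(\mu,\mu)$.

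\subsection{One-sided derivatives}

By \eqref{pccont}, $p'\to p$ and $\mu'\to\mu$ in $\mathscr P$. Identity \eqref{diff} becomes
$$
\frac{p'-p}{x'-x}=-\frac p{\varphi_{\mu,\mu'}(x')}\cdot\frac1{x'-x}\int_x^{x'}m^y\,\widetilde V(y)\dd y ,
$$
and $\varphi_{\mu,\mu'}(x')\to\varphi(x)$ by Lemma \ref{l:cont}. In view of \eqref{est}, it is enough to prove the following for fixed $N$. If $y$ lies strictly between $x$ and $x'$, then $\widetilde v_N(y)$ tends to $v_N(x)$ as $x'\downarrow x$, and to $v_N(x-)$ as $x'\uparrow x$.

We couple the variables $\widetilde\zeta_j$ of $(\mu,\mu')$ with the variables $\zeta_j$ of $(\mu,\mu)$, independently for each $j<N$. Choose $t$ and $\widehat\nu$, and take $\widehat\nu-1$ Galton--Watson trees of height $j$, with independent uniform marks on their leaves. Give a leaf the value $x$ if its mark is less than $p$, and $0$ otherwise. Run the recursion in each tree, and let $\zeta_j$ be the sum of the values at the roots. To get $\widetilde\zeta_j$, replace $(x,p)$ by $(x',p')$ in each tree independently with probability $t$.

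Almost surely, no mark lies between $p$ and $p'$ once $x'$ is close to $x$. The value at a root is a continuous non-decreasing function of the values at the leaves. Put $Z_n:=x+\sum_{j<n}(\zeta_j-1)$ and $\widetilde Z_n:=y+\sum_{j<n}(\widetilde\zeta_j-1)$. Then, for $n\le N$, the difference $\widetilde Z_n-Z_n$ tends to $0$, and is eventually non-zero with the sign of $x'-x$. So the indicator of $\{\min_{n\le N}\widetilde Z_n\ge0\}$ converges a.s.\ to that of $\{\min_{n\le N}Z_n\ge0\}$ as $x'\downarrow x$, and to that of $\{\min_{n\le N}Z_n>0\}$ as $x'\uparrow x$. Now
$$
\widetilde v_N(y)=\overline\Pi_N^{\,-1}\,\E\Big[\widetilde Z_N\,m^{\sum_{j<N}\widetilde\zeta_j}\,;\,\min_{n\le N}\widetilde Z_n\ge0\Big].
$$
The variables $(1+\sum_{j<N}\widetilde\zeta_j)\,m^{\sum_{j<N}\widetilde\zeta_j}$ converge a.s., and their means converge to the mean of the limit by \eqref{zeta}. So they are uniformly integrable. Together with \eqref{left}, this proves the two limits, and hence the formulas for $p_c'(x\pm)$.

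\subsection{Ties}

By \eqref{left},
\begin{equation}\label{jump}
V(x)-V(x-)=\lim_{N\to\infty}\E_x\big(W_N\,;\,\tau>N,\ W_n=0\hbox{ for some }n\le N\big).
\end{equation}
Every $X_n$ takes its values in $\{ix-j:\ i,j\in\Z_+\}$. So, under $\p_x$, $W_n$ is of the form $ix-j$ with $i\ge1$. If $x$ is irrational, it never vanishes, and $V(x)=V(x-)$.

Let $x$ be rational, with denominator $b$. The right-hand side of \eqref{jump} is at least $\p_x(\tau>n,\,W_n=0)\,V_n(0)$, and $V_n(0)>0$ by Proposition \ref{p:secant}. Since $p<1$, each $\xi_j$ has an atom at $0$. It therefore suffices to show that the walk can reach a positive integer before being killed.

As $x>x_0$, there is $k$ with $\p(\nu=k)>0$ and $(k-1)x>1$. In a $k$-ary tree whose leaves all have value $x$, the value $y_j$ at height $j$ satisfies $y_{j+1}=ky_j-1$, and increases to $\infty$. Choose $j$ with $y_j\ge2x$, and then $n$ with $k^{n-j}\ge b$. Let $\ell\in\{0,\ldots,b-1\}$ be such that $b$ divides $k^n-\ell$. In the $k$-ary tree of height $n$, give the value $0$ to $\ell$ leaves lying in distinct subtrees of height $j$, and the value $x$ to all other leaves.

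In this configuration, the positive part in \eqref{rec} is never needed. Indeed, up to height $j$, each internal vertex has at least $k-1$ parents of value at least $x$. At height $j$, all values are at least $y_j-x\ge x$, and they remain at least $x$ afterwards. So the value at the root is $(k^n-\ell)x$ minus the number of internal vertices, and this is a positive integer. The values along the path from a leaf of value $x$ to the root form a trajectory of the walk with positive probability. This completes the proof.\qed

\medskip

It remains to justify Example \ref{ex}. By Remark \ref{r:int}, $(m-1)M_n=1+g_n$ at criticality, so $\E\xi_n=1$ by \eqref{zeta}. The $\xi_n$ are integers, so $W_\tau=y-\lfloor y\rfloor-1$ under $\p_y$. Then \eqref{vn} gives $V(y)=\lfloor y\rfloor+1$. By Theorem A, $\varphi(x)=1/((m-1)\lambda\,p_c(x))$, and the stated slopes follow.

\section{Proof of Theorem \ref{t:rigid}}\label{s:rigid}

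Theorem A shows that (ii) implies (i). Assume (i), and let $\LL:=\{0,\frac1b,\frac2b,\ldots\}$. Let $\mathscr V$ be the space of functions on $\LL$ spanned by $1$, ${\bf 1}_{(0,\infty)}$ and the $f_i{\bf 1}_{(0,\infty)}$. We have $F_\infty(p)>0$ if and only if $p>p_c$, because $\{F_\infty>0\}$ is open. So, for a finitely supported law on $\LL$, the integrals of the elements of $\mathscr V$ determine whether $F_\infty>0$.

\subsection{First step: From the critical manifold to a neighbourhood of $\delta_0$}

\begin{lemma}\label{l:far}
Let $\mu$ and $\mu'$ be finitely supported laws on $\LL$, both with an atom at $0$ and with $\Lambda<0$. If $\int f\dd\mu=\int f\dd\mu'$ for all $f\in\mathscr V$, then $\Lambda(\mu)=\Lambda(\mu')$.
\end{lemma}

\begin{proof}
Otherwise, we may choose $\beta>0$ with, say, $\Lambda(\mu')+\beta<0<\Lambda(\mu)+\beta$. Fix $n$ such that $\Lambda_n^+(\mu')+\beta<0<\Lambda_n^-(\mu)+\beta$. Add the measure $\beta y^{-1}m^{-y}(\delta_y-\delta_0)$ to both laws, and let $y\to\infty$ in $\LL$. Each modified law converges weakly to the original one; its $g_0$ converges to $g_0$, and its $M_0$ to $M_0+\beta$. By \eqref{a}, \eqref{a'} and induction, its $g_j$ converges to $g_j$, and its $M_j$ to $M_j+\beta\Pi_j$. So $\Lambda_n^\pm$ is shifted by $\beta+o(1)$. For large $y$, one of the modified laws has $F_\infty>0$ and the other has $F_\infty=0$. This is impossible, since they give the same integrals to $\mathscr V$.
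\end{proof}

Consider the convolution algebra of complex measures on $\LL$ with finite norm $\|\sigma\|_0:=\sum_x(8m)^x|\sigma(\{x\})|$. For $\mu$ of mass $1$ close to $\delta_0$, let $T\mu$ be the image of $\delta_0+mH(\mu-\delta_0)$ under $x\mapsto(x-1)^+$, where powers are convolution powers. This is a holomorphic extension of $T$. The restriction of $T\mu$ to $(0,\infty)$ has norm at most $\frac18H(\|\mu-\delta_0\|_0)$, and $T\mu$ has mass $1$. So, on a small ball around $\delta_0$,
$$
\|T\mu-\delta_0\|_0\le\tfrac12\,\|\mu-\delta_0\|_0 .
$$
On this ball, $M_n\to0$, and $\log\Pi_\infty:=\sum_n\log\gamma_n$ converges uniformly to a holomorphic function. Probability measures in the ball have $\Lambda=-\alpha/\Pi_\infty<0$.

Fix $z\in\LL\setminus\{0\}$, and let $\mu^\varepsilon:=(1-\varepsilon)\delta_0+\varepsilon\delta_z$. Let $\psi_\varepsilon(x)$ be the derivative of $\log\Pi_\infty$ at $\mu^\varepsilon$ in the direction $\delta_x-\delta_0$. It is holomorphic in $\varepsilon$ near $0$. We claim that
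\begin{equation}\label{inV}
\hbox{every Taylor coefficient in $\varepsilon$ of $\psi_\varepsilon$ belongs to $\mathscr V$.}
\end{equation}
Let $w=w^+-w^-$ be a finitely supported signed measure on $\LL$ annihilating $\mathscr V$. For small $\varepsilon,t>0$, Lemma \ref{l:far} applies to the two laws $\mu^\varepsilon+t(w^\pm-w^\pm(\LL)\delta_0)$. Differentiating at $t=0$ gives $\int\psi_\varepsilon\dd w=0$. So each Taylor coefficient is annihilated by all such $w$. As $\mathscr V$ has finite dimension, \eqref{inV} follows.

We now compute $\psi_\varepsilon$. From here on, $g_n$, $M_n$, $\Pi_n$ and the walk are those of $\mu^\varepsilon$. Put $q_n:=H''(g_n)/H'(g_n)$. Apply Lemma \ref{l:identity} to $f(y)=m^y$ and the pair $(\mu^\varepsilon,\,\mu^\varepsilon+t(\delta_x-\delta_0))$, and let $t\downarrow0$. This shows that the derivative of $g_n$ in the direction $\delta_x-\delta_0$ is $\lambda\Pi_n\int_0^xm^y\,\p_y(\tau>n)\dd y$. For $x\in\LL$, the probability $\p_y(\tau>n)$ is constant on $[x,x+\frac1b)$. Hence
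\begin{equation}\label{psi}
\psi_\varepsilon(x+\tfrac1b)-\psi_\varepsilon(x)=(m^{1/b}-1)\,m^x\,U_0(x),\qquad U_n(x):=\sum_{j\ge n}q_j\Pi_j\,\p_{n,x}(\tau>j),
\end{equation}
where $\p_{n,x}$ refers to the walk started from $x$ at time $n$. With the convention $U_n:=0$ on $[-1,0)$,
\begin{equation}\label{U}
U_n(x)=q_n\Pi_n+\E[U_{n+1}(x+\xi_n-1)],\qquad x\in\LL .
\end{equation}

\subsection{Second step: The functions $U_n$ are staircases}

We regard all the above quantities as formal power series in $\varepsilon$. This includes the weights of $\xi_n$, since the law of $\zeta_n$ is $H'(T^n\mu^\varepsilon-\delta_0)$. All functions are considered on $\frac1b\Z\cap[-1,\infty)$.

\begin{lemma}\label{l:stair}
There is an integer $n_*$, not depending on $z$, such that
$$
U_n(x)=\frac{\Pi_\infty}\alpha\,(\lfloor x\rfloor+1),\qquad n\ge n_*,\quad x\ge-1 .
$$
\end{lemma}

\begin{proof}
For $k\ge1$, the coefficient of $\varepsilon^k$ in $T^n\mu^\varepsilon$ has mass $0$ and is carried by $[0,(kz-n)^+]$. This follows by induction on $n$. Indeed, a non-zero convolution product of coefficients whose orders add up to $k$ is carried by $[0,kz-n]$. In particular, the coefficient of $\varepsilon^k$ vanishes when $n\ge kz$.

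We fix $k$ and work modulo $\varepsilon^k$. Each $\xi_n$ then has finite support. For $n\ge kz$, we have $\xi_n=0$, $q_n=1/\alpha$ and $\Pi_n=\Pi_\infty$. So the sums in \eqref{psi} are finite, and the formula in the lemma holds for $n\ge kz$. Define
$$
D_n(x):=U_n(x+1)-U_n(x)-\frac{\Pi_\infty}\alpha,\qquad x\ge-1 .
$$
Then $D_n=0$ for $n\ge kz$, and by \eqref{U},
\begin{equation}\label{D}
D_n(x)=\E[D_{n+1}(x+\xi_n-1)],\qquad x\in\LL .
\end{equation}
As $\xi_n\ge0$, backward induction shows that every $D_n$ has finite support.

By \eqref{inV} and \eqref{psi}, the coefficients of $D_0$, restricted to $\LL$, lie in a space of finite dimension that depends on neither $z$ nor $k$. The finitely supported functions of that space form a subspace with a finite basis. Hence they all vanish on $[R,\infty)$, for some integer $R\ge0$ depending on neither $z$ nor $k$.

Suppose that $D_n\ne0$ for some $n\ge1$, and let $s\ge-1$ be the largest point of its support. By \eqref{D}, $D_{n-1}$ vanishes above $s+1$, and $D_{n-1}(s+1)=\p(\xi_{n-1}=0)\,D_n(s)$. This is non-zero, because $\p(\xi_{n-1}=0)=1+O(\varepsilon)$ is invertible. By iteration, $D_0(s+n)\ne0$, so $n-1<R$. Thus $D_n=0$ for $n\ge n_*:=R+1$. Since $U_n=0$ on $[-1,0)$ and $k$ is arbitrary, the lemma follows.
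\end{proof}

\subsection{Third step: Identification of the model}

For $n\ge n_*$, Lemma \ref{l:stair} turns \eqref{U} into
\begin{equation}\label{key}
1=\frac{\alpha\,q_n\Pi_n}{\Pi_\infty}+\E\lfloor x+\xi_n\rfloor,\qquad x\in\LL\cap[0,1).
\end{equation}
We will also use the first-order expansion
\begin{equation}\label{first}
T^n\mu^\varepsilon=\delta_0+\varepsilon\,m^n(\delta_{(z-n)^+}-\delta_0)+O(\varepsilon^2).
\end{equation}

Suppose that $b\ge2$. Comparing $x=0$ with $x=1-\frac1b$ in \eqref{key}, we get $\p(\xi_n\notin\Z)=0$. But for $n=n_*$ and $z=n_*+\frac1b$, \eqref{first} gives $\p(\xi_n\notin\Z)=\varepsilon\,m^z/\alpha+O(\varepsilon^2)$. So $b=1$.

Let $L:=H'/H''$, so that $q_n=1/L(g_n)$. By \eqref{zeta}, $\E\xi_n=q_nM_n$. Hence \eqref{key} reads
$$
L(g_n)=M_n+\frac{\alpha\,\Pi_n}{\Pi_\infty},\qquad n\ge n_* .
$$
We use this at times $n=n_*$ and $n+1$, together with \eqref{int}. The result is $P_1(g_{n+1})=P_2(g_n)$, where
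$$
P_1(g):=L(g)-\frac g{m-1}-\alpha,\qquad P_2(g):=H'(g)L(g)-\frac{m\,H(g)}{m-1}-\alpha .
$$
Both functions are analytic near $0$, vanish at $0$, and do not depend on $z$. For integers $z\ge n+2$ and $j\in\{n,n+1\}$, \eqref{first} gives $g_j=\varepsilon(m^z-m^j)+O(\varepsilon^2)$. Suppose that $P_1$ vanishes at $0$ to a finite order $k\ge1$. Then so does $P_2$, and comparison of the leading terms shows that $\big(\frac{m^z-m^{n+1}}{m^z-m^n}\big)^k$ does not depend on $z$. This is false, so $P_1$ is identically zero.

We have proved that $H'(g)/H''(g)=\alpha+g/(m-1)$ near $0$. Integrating, we get, for $t$ close to $1$,
$$
h'(t)=m\,\big(1+\omega(t-1)\big)^{m-1},\qquad\omega:=\frac1{\alpha(m-1)}=1+\frac{\mathrm{Var}(\nu)}{m(m-1)}\,.
$$
If $\omega>1$, analytic continuation shows that $h'$ vanishes at $1-1/\omega\in(0,1)$. This is impossible for the generating function of $\nu\ge1$. Hence $\mathrm{Var}(\nu)=0$, and (ii) holds.\qed

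\section{Comments and questions}\label{s:final}

{\bf (a) The weight in Theorem A.} Problem 6.1 of \cite{HS} asks for a change of measures behind Theorem A. Theorem \ref{t:tan} gives an interpretation, though not an independent proof. For integers $x\ge0$,
$$
1+((m-1)x-1)\,m^x=(m-1)(\log m)\int_0^xm^y\,(\lfloor y\rfloor+1)\dd y .
$$
The factor $m^y$ comes from tilting the spine. The factor $\lfloor y\rfloor+1$ is the harmonic function of a centred walk with integer steps at least $-1$, killed below $0$.

\medskip

{\bf (b) A fixed finite support.} Theorem \ref{t:rigid} concerns formulas valid for all finite supports at once. For one fixed support, we have proved continuous differentiability in the weights, and no more.

\begin{problem}
Fix a finite support for $Y_0$. Is $p_c$ a real-analytic function of the weights on the region $\{p_c<1\}$? Can it be algebraic outside the setting of Theorem A?
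\end{problem}

{\bf (c) Offspring laws without \eqref{hyp}.} The divergence of $h$ at its radius of convergence keeps critical trajectories away from the singularity of $h$. We used this in \eqref{bounds} and in Lemma \ref{l:inf}.

\begin{problem}
Describe the critical manifold when $1<r<\infty$ and $h(r)<\infty$.
\end{problem}

\end{document}
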